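\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\def\ffi{\varphi}
\def\eps{\varepsilon}
\renewcommand{\Im}{\mathrm{Im}\,}
\renewcommand{\Re}{\mathrm{Re}\,}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arsinh}{arsinh}
\def\C{{\mathbb{C}}}
\def\D{{\mathbb{D}}}
\def\R{{\mathbb{R}}}
\def\M{{\mathcal{M}}}
\def\Rat{{\mathcal{R}}}
\def\d{\,{\mathrm{d}}}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Sharp estimates of sampling constants in model spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30J05, 30H10, 46E22, 42C15}
\keywords{Model space, dominating set, sampling constant, harmonic measure,
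Logvinenko--Sereda theorem}

\begin{document}

\begin{abstract}
We determine how large the sampling constant of a set in a model space $K^p_\Theta$ can be,
when the set has density $\gamma$ in the intervals whose radius is $a$ times the distance
from their center to a sublevel set of $\Theta$. For meromorphic inner functions, Hartmann,
Jaming and Kellay obtained the bound $\exp\big(C(\Theta)a^2\gamma^{-1}\ln(1/\gamma)\big)$.
We replace it by $\exp(Ca/\gamma)$, for all inner functions and with $C$ independent of
$\Theta$, and we prove that this is optimal. Thus Kovrijkine's polynomial estimate does not
extend to de Branges spaces. For small sublevel sets we find matching upper and lower bounds
for every $a\ge1/2$. They show a transition: the logarithm of the worst sampling constant has
order $\ln(1/\gamma)$ if $a<1$, order $\gamma^{-1/2}$ if $a=1$, and order $1/\gamma$ if $a>1$.
\end{abstract}

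\maketitle

\section{Introduction}

Suppose that a signal from a known class is observed only on a subset $\Gamma$ of the line.
Stable recovery is possible when an inequality
\begin{equation}\label{eq:samp}
\int_\R|f(x)|^p\d x\le C\int_\Gamma|f(x)|^p\d x
\end{equation}
holds throughout the class. One then calls $\Gamma$ \emph{dominating}. The best $C$, the
\emph{sampling constant}, measures how much an error of observation may be amplified.

For Paley--Wiener spaces, the work of Panejah, Kacnelson and Logvinenko--Sereda (see \cite{HJ})
identifies the dominating sets as those which fill a fixed proportion $\gamma$ of all intervals
of some fixed length. Kovrijkine \cite{Ko} proved that the sampling constant is then at most a
power of $1/\gamma$. Polynomial bounds of this kind have since been found in Bergman spaces
\cite{HKKO}, in Fock spaces \cite{KO} and in spectral subspaces \cite{ES}.

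Paley--Wiener spaces are the simplest model spaces $K^p_\Theta$. For a general inner function
$\Theta$, Volberg \cite{V} described the dominating sets by means of harmonic measure, and
Dyakonov \cite{Dy} related the classical density condition to the boundedness of $\Theta'$;
see \cite{FHR} for a survey. Hartmann, Jaming and Kellay \cite{HJK} took up the quantitative
problem for meromorphic $\Theta$. They measure the density $\gamma$ of $\Gamma$ on the
intervals of a Whitney type covering due to Baranov \cite{B}, dilated by a factor $a$, and prove
\begin{equation}\label{eq:HJK}
C\le\exp\Big(C(\Theta,p,\eps)\frac{a^2}{\gamma}\ln\frac1\gamma\Big),
\end{equation}
where $\eps$ is a parameter of the covering. For undilated intervals they recover a polynomial
bound. To our knowledge, \eqref{eq:HJK} has remained the best general estimate. It leaves a
wide gap with the Paley--Wiener case, and one could expect the truth to be polynomial
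for every $a$.

The purpose of this paper is to close this gap, and the answer turns out not to be polynomial.
The right exponent in \eqref{eq:HJK} is $a/\gamma$. The upper bound holds for all inner
functions and all $p\in[1,\infty)$, with constants which do not depend on $\Theta$, and one
meromorphic Blaschke product shows that it cannot be improved. We also locate the dilation
at which polynomial behavior stops, and find the exact order of the exponent across this
transition. Finally, we observe that the density condition of \cite{HJK}, stated there as
necessary and sufficient, is only sufficient. We give a variant which is also necessary
and obeys the same sharp estimate.

Here are the main ideas. The upper bound belongs to the family of two-constants arguments
of Havin--J\"oricke \cite{HJ} and Dyakonov \cite{Dy}, one of which is also a step in
\cite{HJK}. We run the argument in a slit plane instead of the half-plane. This detects the
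capacity of $\Gamma$ as well as its length, and makes Bernstein inequalities, Remez
inequalities and reverse Carleson measures unnecessary. For the lower bound we build a rational
function which is very small on a thin set, and use Chebyshev--Markov rational functions to
move its poles away from a given half-disc. Rescaled copies of this block are then placed in the
gaps of a Cantor set. The copies decay so fast on average that the Blaschke product
formed with all their poles stays bounded below over every gap.

Section \ref{sec:results} contains the definitions and the statements. The characterization of
dominating sets is proved in Section \ref{sec:char}. Section \ref{sec:back} collects the
potential theory we need. The upper and lower estimates are proved in Sections \ref{sec:upper}
and \ref{sec:lower}.

The letters $C,c$ stand for positive absolute constants, not always the same; any dependence on
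parameters is displayed, as in $C(p)$. Constants with a subscript keep their value.
References to \cite{HJK} are to the arXiv version.

\section{Notation and statement of the main results}\label{sec:results}

Let $\Theta$ be a non-constant inner function in the upper half-plane $\C_+$, let
$1\le p<\infty$, and let
\[
K^p_\Theta=H^p\cap\Theta\overline{H^p}.
\]
For a measurable $\Gamma\subset\R$, we denote by $C(\Theta,p,\Gamma)\in[1,\infty]$ the least
constant for which \eqref{eq:samp} holds on $K^p_\Theta$. For $0<\eps<1$ put
\[
L(\Theta,\eps)=\{z\in\C_+:|\Theta(z)|<\eps\},\qquad
d_\eps(x)=\dist\big(x,L(\Theta,\eps)\big),\quad x\in\R.
\]
We write $I(x,r)=(x-r,x+r)$ and $D_+(x,r)=\{z\in\C_+:|z-x|<r\}$. For $z=x+iy\in\C_+$,
the Poisson kernel is $P_z(t)=y/(\pi|z-t|^2)$, and $\omega_z(\Gamma)=\int_\Gamma P_z$.
If $B$ is a Blaschke product with zeros $\lambda$, then
\begin{equation}\label{eq:blaschke}
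\ln\frac1{|B(z)|}=\frac12\sum_\lambda\ln\Big(1+\frac{4y\,\Im\lambda}{|z-\lambda|^2}\Big)
\le\sum_\lambda\frac{2y\,\Im\lambda}{|z-\lambda|^2}.
\end{equation}

The following form of the density condition of \cite{HJK} does not refer to a covering, so that
the value of $a$ has an intrinsic meaning.

\begin{definition}
Fix $\Theta$ and $\eps$, and let $0<\gamma<1$, $a>0$. A measurable set $\Gamma$ is
\emph{$(\gamma,a)$-thick} if it contains almost every point of $\{d_\eps=0\}$ and
\begin{equation}\label{eq:thick}
|\Gamma\cap I(x,r)|\ge2\gamma r
\end{equation}
for all $x\in\R$ and $r=a\,d_\eps(x)$. It is \emph{strongly $(\gamma,a)$-thick} if
\eqref{eq:thick} holds for all $x\in\R$ and all $r\ge a\,d_\eps(x)$.
\end{definition}

Strongly thick sets are thick, by Lebesgue's density theorem. If $\Theta$ is meromorphic,
the set $\{d_\eps=0\}$ is empty. Our estimates are expressed through the continuous function
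\[
\Phi(\gamma,a)=
\begin{cases}
\dfrac{\ln\big(e+(1-a)/\gamma\big)}{\sqrt{1-a+\gamma}}&\text{if }\frac12\le a\le1,\\[14pt]
\dfrac{\sqrt{a^2-1+\gamma}}{\gamma}&\text{if }a\ge1.
\end{cases}
\]
Note that
\begin{equation}\label{eq:Philog}
\Phi(\gamma,a)\ge c\ln(e/\gamma).
\end{equation}
For $a\ge1$ this follows from $\Phi\ge\gamma^{-1/2}$. For $a<1$, write
$\ln(e/\gamma)=\ln(u/\gamma)+\ln(e/u)$ with $u=1-a+\gamma\le3/2$.

We can now state our main result.

\begin{theorem}\label{thm:main}
There are absolute constants $C_0,c_0,\gamma_0,A_0>0$ and a meromorphic Blaschke product
$\Theta_*$ such that the following holds for all $p\in[1,\infty)$, $\eps,\gamma\in(0,1)$
and $a\ge1/2$.
\begin{enumerate}
\item[(a)] For every inner function $\Theta$ and every $(\gamma,a)$-thick set $\Gamma$,
\[
C(\Theta,p,\Gamma)\le\exp\Big(C_0\Big(1+p\ln\frac1\eps\Big)\Phi(\gamma,a)\Big).
\]
\item[(b)] If $\gamma\le\gamma_0$ and $a\ln(1/\eps)\ge A_0$, there is a set $\Gamma$,
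strongly $(\gamma,a)$-thick for $\Theta_*$ and $\eps$, such that
\[
C(\Theta_*,p,\Gamma)\ge\exp\Big(c_0\,p\ln\frac1\eps\ \Phi(\gamma,a)\Big).
\]
\end{enumerate}
\end{theorem}

For $\eps$ and $\gamma$ below absolute thresholds, the logarithm of the worst sampling constant
is therefore comparable to $p\ln(1/\eps)\Phi(\gamma,a)$, uniformly in all four parameters.
When $a$ is fixed and $\gamma\to0$, the order of $\Phi$ is
\[
\ln\frac1\gamma\quad(a<1),\qquad\frac1{\sqrt\gamma}\quad(a=1),\qquad\frac1\gamma\quad(a>1).
\]
For the remaining values of $\eps$, part (b) applies once $a$ is large. We do not know whether
(a) is sharp when $\eps$ and $a$ are both close to $1$.

Let us translate this into the language of \cite{HJK}. There $\Theta$ is meromorphic, and a
\emph{Baranov sequence} is a particular partition of $\R$ into intervals $I_n$ such that,
for some $\alpha\ge1$,
\begin{equation}\label{eq:baranov}
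\alpha^{-1}d_\eps(x)\le|I_n|\le\alpha\,d_\eps(x),\qquad x\in I_n.
\end{equation}
Let $I_n^a$ be the interval concentric with $I_n$ of length $a|I_n|$, $a\ge1$. The set $\Gamma$
is \emph{$(\gamma,a)$-relatively dense} if $|\Gamma\cap I_n^a|\ge\gamma|I_n^a|$ for all $n$.
This is the hypothesis of \eqref{eq:HJK}. By \eqref{eq:baranov}, such a set is
$(\gamma/(2\alpha^2),\alpha a)$-thick, and every strongly $(\gamma,a/(2\alpha))$-thick set is
$(\gamma,a)$-relatively dense. Moreover $\Phi(\gamma,a)\le a/\gamma$ for $a\ge1$ and
$\Phi(\gamma,a)\ge a/(2\gamma)$ for $a\ge2$. We obtain the sharp form of \eqref{eq:HJK}.

\begin{corollary}\label{cor:HJK}
Let $1\le p<\infty$. If $\Gamma$ is $(\gamma,a)$-relatively dense, then
\[
C(\Theta,p,\Gamma)\le\exp\Big(2C_0\alpha^3\Big(1+p\ln\frac1\eps\Big)\frac a\gamma\Big).
\]
Conversely, take any $\eps\in(0,1)$ and any Baranov sequence for $\Theta_*$. If
$\gamma\le\gamma_0$ and $a\ge2\alpha\max\big(2,A_0/\ln(1/\eps)\big)$, then some
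$(\gamma,a)$-relatively dense set satisfies
\[
C(\Theta_*,p,\Gamma)\ge\exp\Big(\frac{c_0}{4\alpha}\,p\ln\frac1\eps\ \frac a\gamma\Big).
\]
\end{corollary}

In particular, the polynomial bound of \cite[Corollary 2.4]{HJK} does not survive large
dilations. Since $\Theta_*$ is meromorphic, $K^2_{\Theta_*}$ is a de Branges space up to
multiplication by an entire function.

To get a condition which is also necessary, one should test the density only below points of
the sublevel set.

\begin{theorem}\label{thm:char}
Let $\Theta$ be an inner function, $1<p<\infty$, $0<\eps<1$. For a measurable
$\Gamma\subset\R$, the following are equivalent:
\begin{enumerate}
\item[(i)] there are $\gamma>0$ and $a\ge1$ such that $|\Gamma\cap I(x,ay)|\ge2\gamma ay$
whenever $x+iy\in L(\Theta,\eps)$;
\item[(ii)] $\inf_{z\in\C_+}\big(\omega_z(\Gamma)+|\Theta(z)|\big)>0$;
\item[(iii)] $C(\Theta,p,\Gamma)<\infty$.
\end{enumerate}
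If {\rm(i)} holds, then
\begin{equation}\label{eq:char}
C(\Theta,p,\Gamma)\le\exp\Big(C(p)\ln\frac2\eps\ \frac a\gamma\Big).
\end{equation}
\end{theorem}

The equivalence of (ii) and (iii) is Volberg's theorem \cite{V}, and (i) is an elementary
restatement of (ii). The point of including them is \eqref{eq:char} and its optimality.
Indeed $d_\eps(x)\le y$ when $x+iy\in L(\Theta,\eps)$, so strongly $(\gamma,a)$-thick sets
satisfy (i). By Theorem \ref{thm:main}(b), the order $a/\gamma$ in \eqref{eq:char} is
best possible.

\begin{remark}\label{rem:counter}
In \cite[Theorem 2.3]{HJK} it is asserted that every dominating set is $(\gamma,a)$-relatively
dense for some $\gamma$ and $a$. This implication fails. Let $\Theta$ be the Blaschke product
with zeros $\lambda_n=4^n+i$, $n\ge1$, and let $\Gamma=\bigcup_nI(4^n,1)$.

The last sum in \eqref{eq:blaschke} is $O(y)$ as $y\to0$, uniformly in $x$. It also tends to $0$
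as $\dist(z,\{\lambda_n\})\to\infty$, because its terms are then at most $4/|z-\lambda_n|$,
and $|z-\lambda_n|\ge4^n/2$ for all $n$ with at most one exception. So $L(\Theta,\eps)$ stays
away from $\R$ and within bounded distance of the zeros. Hence (i) holds and $\Gamma$ is
dominating. On the other hand, $d_\eps(-x)$ is comparable to $x$ as $x\to+\infty$, while
$|\Gamma\cap I(0,r)|=O(\ln r)$. Thus $\Gamma$ is not $(\gamma,a)$-relatively dense for any
$\gamma$ and $a$.

The argument in \cite[Section 3]{HJK} uses that a point of $L(\Theta,\eps)$ closest to $I_n$
has height comparable to $|I_n|$, which is not the case here. The estimate \eqref{eq:HJK}
does not rely on this step.
\end{remark}

\section{Proof of Theorem \ref{thm:char}}\label{sec:char}

This section is independent of the following ones. The first lemma is obtained by the method of
Wolff's proof of the corona theorem.

\begin{lemma}\label{lem:wolff}
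Let $h\in H^\infty$ satisfy $|h|\le1$ on $\C_+$ and $|h|\le\tau$ on $L(\Theta,\eps)$. Then
\[
\Big|\int_\R Hh^2\overline\Theta\d x\Big|\le C\eps^{-3}\tau\|H\|_1,\qquad H\in H^1.
\]
\end{lemma}

\begin{proof}
Pass to the unit disc $\D$ by a Cayley transform, keeping the names $h$ and $\Theta$. The
measure $H\d x$ becomes $F\d m$, where $m$ is normalized arc length, $F\in H^1(\D)$, $F(0)=0$ and
$\|F\|_1=\|H\|_1$. Let $\d\nu=\ln(1/|\zeta|)\d A(\zeta)$. We use the classical estimates
\begin{equation}\label{eq:LP}
\int_\D\frac{|F'|^2}{|F|}\d\nu\le C\|F\|_1,\qquad
\int_\D|F||v'|^2\d\nu\le C\|F\|_1\|v\|_\infty^2\quad(v\in H^\infty).
\end{equation}
The first is Green's formula for $|F|$. The second says that $|v'|^2\d\nu$ is a Carleson
measure; see \cite[Chapters VI and VIII]{Ga}.

Fix a smooth function $\chi$ on $\C$ with $\chi(w)=1/w$ for $|w|\ge1/2$, and put
$U=\eps^{-1}Fh^2\chi(\Theta/\eps)$. Then $U(0)=0$, the boundary values of $U$ are
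$Fh^2\overline\Theta$, and $U$ is holomorphic where $|\Theta|>\eps/2$. Elsewhere
$|h|^2\le|h|\le\tau$, so that
\[
|\Delta U|\le C\eps^{-3}\tau\big(|F'|+|F||h'|+|F||\Theta'|\big)|\Theta'|.
\]
Green's formula on $r\D$, with $r\to1$, gives $|\int U\d m|\le\frac1{2\pi}\int_\D|\Delta U|\d\nu$.
The lemma follows from the Cauchy--Schwarz inequality and \eqref{eq:LP}.
\end{proof}

Suppose that $\omega_z(\Gamma)\ge\delta>0$ on $L(\Theta,\eps)$. For $0<\tau<1$, let $h$ be the
outer function with modulus $\tau^{1/\delta}$ on $\Gamma$ and $1$ off $\Gamma$. Then
$|h(z)|=\tau^{\omega_z(\Gamma)/\delta}\le\tau$ on $L(\Theta,\eps)$. Let $f\in K^p_\Theta$ and
$g=\Theta\overline f\in H^p$. By the M.~Riesz theorem there is $u\in H^{p'}$, $1/p+1/p'=1$, with
$\|u\|_{p'}\le C(p)$ and $\int_\R u\overline f=\|f\|_p$. Lemma \ref{lem:wolff} with $H=ugh^{-2}$
and H\"older's inequality yield
\[
\|f\|_p\le C(p)\eps^{-3}\tau\big(\|f\|_p+\tau^{-2/\delta}\|f\|_{L^p(\Gamma)}\big),
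\]
where we may take $C(p)\ge1$. With $\tau=\eps^3/(2C(p))$ we get
\begin{equation}\label{eq:volberg}
C(\Theta,p,\Gamma)\le\big(2C(p)\eps^{-3}\big)^{2p/\delta}.
\end{equation}

If (i) holds, then $\omega_z(\Gamma)\ge\frac{2\gamma a}{\pi(1+a^2)}\ge\frac\gamma{\pi a}$ on
$L(\Theta,\eps)$. This gives (ii) and, by \eqref{eq:volberg}, the estimate \eqref{eq:char}.
If (ii) holds, then $\omega_z(\Gamma)\ge\eps'$ on $L(\Theta,\eps')$ for some $\eps'\in(0,1)$,
and \eqref{eq:volberg} gives (iii).

Finally assume (iii). As in \cite{HJK}, we test \eqref{eq:samp} on the kernel
$(1-\overline{\Theta(\lambda)}\Theta(t))/(t-\overline\lambda)$, where
$\lambda=x+iy\in L(\Theta,\eps)$. Its numerator has modulus between $1-\eps$ and $2$. With
$\Gamma'=(\Gamma-x)/y$ we obtain
\[
\int_{\Gamma'}\frac{\d t}{(1+t^2)^{p/2}}\ge
\theta:=\frac{(1-\eps)^p}{2^pC(\Theta,p,\Gamma)}\int_\R\frac{\d t}{(1+t^2)^{p/2}}.
\]
Choose $a\ge1$ so that the integral of $(1+t^2)^{-p/2}$ over $|t|\ge a$ is at most $\theta/2$.
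Then $|\Gamma'\cap(-a,a)|\ge\theta/2$, which is (i) with $\gamma=\theta/(4a)$.\qed

\section{Background on the Green function of a slit plane}\label{sec:back}

\subsection{Formulas}
Let
\[
\Omega=\C\setminus\{t\in\R:|t|\ge1\},\qquad S(z)=\sqrt{1-z^2},\qquad w(z)=\frac z{1+S(z)},
\]
with $\Re S>0$ on $\Omega$. The function $w$ maps $\Omega$ conformally onto $\D$, and
\[
z=\frac{2w}{1+w^2},\qquad S=\frac{1-w^2}{1+w^2}.
\]
The Green function of $\Omega$ is
\[
G(z,\zeta)=\ln\Big|\frac{1-\overline{w(\zeta)}w(z)}{w(z)-w(\zeta)}\Big|.
\]
In the variable $w$, the quotient $(S-S(\zeta))/(S+\overline{S(\zeta)})$ is the Blaschke product
with zeros $\pm w(\zeta)$ which equals $1$ at $w=i$. In particular
\begin{equation}\label{eq:G1}
G(z,\zeta)+G(z,-\zeta)=\ln\Big|\frac{S(z)+\overline{S(\zeta)}}{S(z)-S(\zeta)}\Big|.
\end{equation}

The substitution $z=\tanh\xi$, $w=\tanh(\xi/2)$ identifies $\Omega$ with the strip
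$|\Im\xi|<\pi/2$. The addition formula for $\tanh$ gives
\begin{equation}\label{eq:G2}
\cosh G(x,t)=\frac{1-xt}{|x-t|},\qquad x,t\in(-1,1).
\end{equation}
The disc $\D\subset\Omega$ corresponds to $|\Im\xi|<\pi/4$. It is thus the set of points of
$\Omega$ whose hyperbolic distance to $(-1,1)$ is less than a certain constant. By the
Schwarz--Pick lemma,
\begin{equation}\label{eq:pick}
R(\D)\subset\D\quad\text{if }R:\Omega\to\Omega\text{ is holomorphic and real on }(-1,1).
\end{equation}

The point $w=e^{i\theta}$ corresponds to $t=1/\cos\theta$. So the harmonic measure of $\Omega$
at $0$, both sides of the slits being counted, has density
\[
\varpi(t)=\frac1{\pi|t|\sqrt{t^2-1}},\qquad|t|>1.
\]
If $\psi\ge0$ and $\int_{|t|>1}\psi\varpi<\infty$, let $H_\psi(z)$ be the Poisson integral of
$\psi(1/\cos\theta)$ at $w(z)$. This function is nonnegative and harmonic in $\Omega$, it has
boundary values $\psi$ a.e.\ on the slits, and
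\[
H_\psi(\overline z)=H_\psi(z),\qquad H_\psi(0)=\int_{|t|>1}\psi\varpi.
\]

\subsection{An estimate of harmonic measure}
Let $E\subset\R$ be measurable. We call a continuous function $V:\Omega\to[0,1]$
\emph{admissible for $E$} if $V(\overline z)=V(z)$, if $V$ is harmonic outside a compact subset of
$E\cap(-1,1)$, and if its boundary values vanish a.e.\ on $\{|t|>1\}\setminus E$. The next lemma
explains where $\Phi$ comes from. Its proof uses a test potential, as in Hall's lemma.

\begin{lemma}\label{lem:V}
There is an absolute constant $C_1\ge2$ with the following property. If $a\ge1/2$, $0<\gamma<1$,
$E\subset(-a,a)$ and $|E|\ge a\gamma/2$, then some $V$ admissible for $E$ satisfies
$V(0)\ge1/(C_1\Phi(\gamma,a))$.
\end{lemma}

\begin{proof}
If $|E\setminus(-1,1)|\ge a\gamma/4$, then $a>1$ and we take $V=H_{\mathbf 1_E}$. Indeed
\[
V(0)\ge\frac{a\gamma}4\varpi(a)=\frac\gamma{4\pi\sqrt{a^2-1}}\ge\frac1{4\pi\Phi(\gamma,a)}.
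\]
Otherwise there is a compact $F\subset E\cap(-1,1)$ with $|F|\ge a\gamma/4\ge\gamma/8$. Put
\[
U(z)=\frac1{|F|}\int_F\frac{G(z,t)}{\sqrt{1-t^2}}\d t.
\]
This function is continuous and symmetric in $\Omega$, harmonic off $F$, and tends to $0$ at the
boundary. Its maximum is therefore attained on $F$. By \eqref{eq:G2},
$\tanh G(0,t)=\sqrt{1-t^2}$, so $U(0)\ge1$. Since $1-xt\le1-t^2+|x-t|$, \eqref{eq:G2} also gives
\[
G(x,t)\le2\arsinh\sqrt{\frac{1-t^2}{2|x-t|}},\qquad x,t\in(-1,1).
\]
Comparing $F$ with an interval centered at $x$, we have
\[
\frac1{|F|}\int_F\frac{\d t}{\sqrt{2|x-t|}}\le\frac2{\sqrt{|F|}}\le\frac6{\sqrt\gamma}.
\]
As $\arsinh u\le u$, it follows that $\max U\le12/\sqrt\gamma$. This is at most
$C\Phi(\gamma,a)$ when $a\ge1-\gamma$. If $s=1-a>\gamma$, we use that $1-t^2\ge s$ on $F$.
Since $u^{-1}\arsinh u$ decreases and $\arsinh$ is concave on $(0,\infty)$,
\[
\max U\le\frac2{\sqrt s}\arsinh\Big(6\sqrt{\frac s\gamma}\Big)\le C\Phi(\gamma,a).
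\]
In both cases $V=U/\max U$ has the required properties.
\end{proof}

\section{Proof of the upper estimate in Theorem \ref{thm:main}}\label{sec:upper}

\subsection{Step 1 --- A two-constants inequality}
A function of $K^p_\Theta$ need not be holomorphic in $\Omega$. The next lemma says that at the
origin it behaves as if it were, up to a factor $1/\eps$.

Suppose that $d_\eps(0)>1$. Let $f\in K^p_\Theta$ and $g=\Theta\overline f\in H^p$. Since
$|\Theta|\ge\eps$ on $D_+(0,d_\eps(0))$, the formula
\begin{equation}\label{eq:reflect}
f(\overline z)=\overline{g(z)/\Theta(z)},\qquad z\in D_+(0,d_\eps(0)),
\end{equation}
extends $f$ holomorphically to $\{|z|<d_\eps(0)\}$. Indeed, the two halves converge in
$L^1_{\mathrm{loc}}$ to the same function on the diameter, and Morera's theorem applies.

\begin{lemma}\label{lem:local}
In this situation, let $\psi=\ln^+|f|$ satisfy $\int_{|t|>1}\psi\varpi<\infty$. Suppose that
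$|f|\le e^{-\lambda}$ on $E$, where $\lambda\ge0$, and that $V$ is admissible for $E$. Then
\[
\ln|f(0)|\le H_\psi(0)-\lambda V(0)+\ln\frac1\eps.
\]
\end{lemma}

\begin{proof}
We may assume $f\not\equiv0$. The function $u=\ln|f|-H_\psi+\lambda V$ is bounded above on
$\overline\D\setminus\{\pm1\}$, so $M=\sup_{(-1,1)}u^+$ is finite. The boundary values of $u$
from $\C_+$ are at most $0$ a.e.\ on $\{|t|>1\}$: off $E$ because $V=0$ there, and on $E$ because
$\ln|f|\le-\lambda$.

In $\C_+$, each of $\ln|f|$, $\ln|g|$, $-H_\psi$ and $V$ is majorized by the Poisson integral of
its boundary values. Also $|g|=|f|$ on $\R$, and $\omega_z((-1,1))=1/2$ when $|z|=1$.
Using \eqref{eq:reflect} and the symmetry of $H_\psi$ and $V$, we get
\[
u(z)\le\frac M2,\qquad u(\overline z)\le\frac M2+\ln\frac1\eps\qquad(|z|=1,\ \Im z>0).
\]
Now $u^+$ is bounded and continuous on $\overline\D\setminus\{\pm1\}$. In $\D$ it is subharmonic
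outside a compact subset of $E$, and it vanishes on that subset. So it is subharmonic in $\D$.
Each of the two half-circles has harmonic measure $1/2$ in $\D$ at every real point. Hence
$M\le\frac M2+\frac12\ln\frac1\eps$, and $u(0)\le M\le\ln\frac1\eps$.
\end{proof}

\subsection{Step 2 --- A pointwise estimate}
Let now $\Theta$ be arbitrary, let $\Gamma$ be $(\gamma,a)$-thick, and let
$f\in K^p_\Theta\setminus\{0\}$. Put
\[
q=\frac p2,\qquad\ffi=|f|^q\in L^2(\R),\qquad\eta=\frac1{C_1\Phi(\gamma,a)}\in(0,1).
\]
Denote by $\M$ the centered Hardy--Littlewood maximal operator.

\medskip
\noindent{\bf Claim 1.} {\sl Almost everywhere on $\R$,}
\begin{equation}\label{eq:pointwise}
\ffi\le8\eps^{-q}\,(\M\ffi)^{1-\eta}\Big(\frac4\gamma\M(\mathbf 1_\Gamma\ffi)\Big)^\eta.
\end{equation}

\begin{proof}[Proof of Claim 1]
Almost everywhere on $\Gamma$ this follows from Lebesgue's differentiation theorem. It therefore
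suffices to consider a point $x$ with $d_\eps(x)>0$. Choose $\rho<d_\eps(x)$ so close to
$d_\eps(x)$ that $|\Gamma\cap I(x,a\rho)|\ge\gamma a\rho$. After the change of variable
$z\mapsto x+\rho z$ and multiplication of $f$ by a constant, we may assume that
\[
x=0,\qquad d_\eps(0)>1,\qquad|\Gamma\cap(-a,a)|\ge\gamma a,\qquad\M\ffi(0)=1.
\]
(The number $\M\ffi(0)$ is finite because $f$ is continuous near $0$.)

Let $\psi=\ln^+|f|$. We have $\int_\R\ffi P_i\le\M\ffi(0)=1$, and
$\varpi/P_i\le2/\sin\theta$ at $t=1/\cos\theta$, $0<\theta<\pi$. By Jensen's inequality for the
probability density $\varpi$,
\begin{align*}
qH_\psi(0)&\le\int_{|t|>1}\varpi\ln\frac{(1+\ffi)P_i}\varpi+\int_{|t|>1}\varpi\ln\frac\varpi{P_i}\\
&\le\ln2+\frac1\pi\int_0^\pi\ln\frac2{\sin\theta}\d\theta=\ln8.
\end{align*}

Put $\mu=\frac4\gamma\M(\mathbf 1_\Gamma\ffi)(0)>0$. We must show that
$\ffi(0)\le8\eps^{-q}\mu^\eta$. If $\mu\ge1$, this follows from Lemma \ref{lem:local} with
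$E=\emptyset$ and $V=0$. If $\mu<1$, let
\[
E=\{t\in\Gamma\cap(-a,a):\ffi(t)\le\mu\}.
\]
By Chebyshev's inequality, the rest of $\Gamma\cap(-a,a)$ has measure at most
$2a\M(\mathbf 1_\Gamma\ffi)(0)/\mu=a\gamma/2$. So $|E|\ge a\gamma/2$, and Lemma \ref{lem:V}
provides an admissible $V$ with $V(0)\ge\eta$. It remains to apply Lemma \ref{lem:local} with
$\lambda=q^{-1}\ln(1/\mu)$.
\end{proof}

\subsection{Step 3 --- Conclusion}
Square \eqref{eq:pointwise} and integrate. H\"older's inequality and the boundedness of $\M$ on
$L^2$ give
\[
\int_\R|f|^p\le C\eps^{-p}\Big(\frac4\gamma\Big)^{2\eta}
\Big(\int_\R|f|^p\Big)^{1-\eta}\Big(\int_\Gamma|f|^p\Big)^\eta.
\]
Therefore
\[
C(\Theta,p,\Gamma)\le\frac{16}{\gamma^2}\big(C\eps^{-p}\big)^{C_1\Phi(\gamma,a)}.
\]
In view of \eqref{eq:Philog}, this proves part (a).\qed

\section{Proof of the lower estimate in Theorem \ref{thm:main}}\label{sec:lower}

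Zeros and poles are counted with multiplicity. For a finite Blaschke product $B$ in $\C_+$, let
$\Rat(B)$ be the set of rational functions, bounded at infinity, whose poles are among those of
$B$. Clearly $\Rat(B)\Rat(B')\subset\Rat(BB')$. If $f\in\Rat(B)$, then neither $f$ nor
$B(z)\overline{f(\overline z)}$ has a pole in $\overline{\C_+}$. Hence, for all $p\ge1$,
\begin{equation}\label{eq:member}
f\in\Rat(B),\quad f(z)=O(|z|^{-2}),\quad B\text{ divides }\Theta
\quad\Longrightarrow\quad f\in K^p_\Theta.
\end{equation}

\subsection{Step 1 --- Moving the poles}
The function $1/R$ in the next proof is the classical Chebyshev--Markov rational function of the
two slits with prescribed poles (see \cite{BE} for these functions).

\begin{lemma}\label{lem:move}
Let $Z$ be a finite family of points of $\Omega\cap\{|z|\le2\}$, with repetitions allowed, which
is invariant under $z\mapsto\overline z$ and $z\mapsto-z$ and contains $0$ exactly once. Put
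\[
\kappa=\sum_{\zeta\in Z}\Re S(\zeta)\ge1.
\]
Let $h$ be a rational function with $h(\infty)=1$ whose poles are among the points of $Z$.
Then there are a finite Blaschke product $b$ and $\phi\in\Rat(b)$ such that
\begin{enumerate}
\item $|\phi(\infty)|=1$, $|\phi|\le|h|$ on $\R$, and
$|\phi(x)|\le|h(x)|\exp\big(-\sum_{\zeta\in Z}G(x,\zeta)\big)$ on $(-1,1)$;
\item $|b|\ge1/5$ on $D_+(0,1)$, and the zeros $\lambda$ of $b$ satisfy $|\lambda|<20\kappa$ and
$\sum\Im\lambda\le7\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
\[
\beta=\prod_{\zeta\in Z}\frac{w-w(\zeta)}{1-\overline{w(\zeta)}w},\qquad
R=\frac{2\beta}{1+\beta^2}.
\]
As a function of $w$, $\beta$ is odd and real on the real axis, so $\beta(1/w)=1/\beta(w)$.
Thus $R$ is invariant under $w\mapsto1/w$, and is therefore a rational function of $z$. It is real
on $\R$, vanishes on $Z$, and maps $\Omega$ into $\Omega$ with $w\circ R=\beta$.

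At $w=i$ the value of $\beta$ is unimodular and purely imaginary. Comparing zeros, we get
\[
-\beta^2=\prod_{\zeta\in Z}\frac{S-S(\zeta)}{S+\overline{S(\zeta)}}
=\prod_{\zeta\in Z}\Big(1-\frac{2\Re S(\zeta)}{S+\overline{S(\zeta)}}\Big).
\]
Let $z\in\Omega$, $|z|\ge20\kappa$. Then $|S(z)+\overline{S(\zeta)}|\ge|z|-1-\sqrt5\ge|z|/2$, whence
\[
|1+\beta^2|\le e^{4\kappa/|z|}-1\le5\kappa/|z|\le1/4.
\]
In particular $|\beta|\ge\sqrt3/2$, and
\begin{equation}\label{eq:Rlarge}
|R(z)|\ge\frac{|z|}{3\kappa}>2,\qquad|z|\ge20\kappa.
\end{equation}

Let $b_\pm$ be the Blaschke product whose zeros are the solutions of $R=\pm2i$ in $\C_+$, and set
\[
b=b_+b_-,\qquad\phi=b_-\,h\,\frac R{R+2i}.
\]
The poles of $h$ are cancelled by zeros of $R$. The equation $R=-2i$ has no real solution. Its
solutions in $\C_+$ are zeros of $b_-$, and its solutions in the lower half-plane are poles of
$b_+$. Since $R(\infty)=\infty$, we have $\phi\in\Rat(b)$ and $|\phi(\infty)|=1$. On $\R$ we have
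$|R/(R+2i)|\le\min(1,|R|/2)$, and $|R|/2\le|\beta|$ on $(-1,1)$. This proves (1).

The zeros of $b$ lie in $\{|z|<20\kappa\}$ by \eqref{eq:Rlarge}. Since $\beta$ is a finite
Blaschke product in $w$, we have $\sum_{R(\lambda)=\pm2i}G(z,\lambda)=G(R(z),\pm2i)$ for each
sign. The Green function of $\C_+$ is majorized by $G$, and $S(2i)=\sqrt5$. So \eqref{eq:G1} gives
\begin{equation}\label{eq:bR}
\ln\frac1{|b(z)|}\le\ln\Big|\frac{S(R(z))+\sqrt5}{S(R(z))-\sqrt5}\Big|,\qquad z\in\C_+.
\end{equation}
If $z\in D_+(0,1)$, then $|R(z)|<1$ by \eqref{eq:pick}. Hence $|S(R(z))|\le\sqrt2$, and the
right-hand side is less than $\ln5$. Finally let $z=iy$, $y\to\infty$. The left-hand side of
\eqref{eq:bR} is $(2\sum\Im\lambda+o(1))/y$. By \eqref{eq:Rlarge}, the right-hand side is at most
$(6\sqrt5\,\kappa+o(1))/y$. As $3\sqrt5<7$, (2) follows.
\end{proof}

\subsection{Step 2 --- The building block}
In Steps 2 and 3 we fix $0<\gamma\le1/2$ and $1/2\le a\le2$, and write $\Phi=\Phi(\gamma,a)$.
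Note that $\Phi\ge1$.

\begin{lemma}\label{lem:block}
There is an absolute constant $A\ge2$ for which one can find a finite union of intervals
$J\subset[-2,2]$, a finite Blaschke product $b$ and $\phi\in\Rat(b)$ such that
\begin{enumerate}
\item[(B1)] $|J\cap I(x,at)|\ge\gamma t/2$ whenever $|x|<1$ and $t=1-|x|$;
\item[(B2)] $|\phi|\le1$ on $\R$, $|\phi|\le2^{-\Phi}$ on $J$, and $\int_\R\ln(1/|\phi|)\le\pi A$;
\item[(B3)] $|b|\ge1/5$ on $D_+(0,1)$, and the zeros of $b$ satisfy $|\lambda|\le A/2$ and
$\sum\Im\lambda\le A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=|a-1|$ and $K=\lceil\Phi\rceil\le2\Phi$. For $1\le x\le5/4$ and $0<\ell\le1$ put
\[
h_{x,\ell}(z)=\Big(\frac{(z-x)^2}{(z-x)^2+\ell^2}\cdot\frac{(z+x)^2}{(z+x)^2+\ell^2}\Big)^K.
\]
On $\R$ we have $0\le h_{x,\ell}\le1$, and $h_{x,\ell}\le2^{-K}$ on $I(\pm x,\ell)$. We shall
apply Lemma \ref{lem:move} to a product $h$ of such functions. The family $Z$ will consist of $0$,
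the poles of $h$ and, in Case 3, some real points. The poles of $h_{x,\ell}$ contribute
$4K\Re S(x+i\ell)$ to $\kappa$, and
\begin{equation}\label{eq:ReS}
\Re S(1+i\ell)\le\sqrt{3\ell},\qquad\Re S(x+i\ell)\le\frac{2\ell}{\sqrt{x-1}}\quad(x>1).
\end{equation}
The first bound holds for $|S(1+i\ell)|$. For the second, note that $\Re S(x+i0)=0$ and that
$|S'(z)|=|z|/|S(z)|\le2/\sqrt{x-1}$ on the vertical segment from $x$ to $x+i\ell$.

The set $J$ will be symmetric about $0$. We describe only its right half, and check (B1)
at the points $1-t$, $0<t\le1$.

\smallskip
\emph{Case 1: $s\le\gamma$.} Take the interval $I(1,2\gamma)$ and $h=h_{1,2\gamma}$. Both this
interval and $I(1-t,at)$ contain $(1-2\gamma t,1-\gamma t)$, which gives (B1). Here
$\Phi\le2/\sqrt\gamma$, so $\kappa\le1+4K\sqrt{6\gamma}\le C$.

\smallskip
In the two other cases, let $t_k=2^{-k}$ and let $k_0\ge0$ be the least integer with
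$t_{k_0}\le K^{-2}$. We put $I(1,t_{k_0})$ into $J$ and the factor $h_{1,t_{k_0}}$ into $h$.
This factor contributes at most $4\sqrt3$ to $\kappa$. Property (B1) holds for $t\le t_{k_0}$,
because $I(1,t_{k_0})$ and $I(1-t,at)$ then contain $(1-t,1-t/2)$. For $0\le k<k_0$ we add to $J$
an interval $J_k=I(x_k,\ell_k)$ with $\ell_k=\gamma t_k/4$. To obtain (B1) it is enough that
\begin{equation}\label{eq:Jk}
J_k\subset I(1-t,at)\qquad\text{for }t_k/2<t\le t_k.
\end{equation}

\emph{Case 2: $a=1+s$, $s>\gamma$.} Take $x_k=1+st_k/4$. Then $J_k\subset(1,1+st_k/2)$, and
\eqref{eq:Jk} follows. We put the factors $h_{x_k,\ell_k}$ into $h$. Here
$\Phi\le2\sqrt s/\gamma$. By \eqref{eq:ReS}, the $k$-th factor contributes at most
$4K\gamma\sqrt{t_k/s}\le16\sqrt{t_k}$ to $\kappa$. So $\kappa\le C$.

\smallskip
\emph{Case 3: $a=1-s$, $s>\gamma$.} Take $x_k=1-5st_k/4\in(0,1)$. Then
$J_k\subset(1-3st_k/2,1-st_k)$, while $I(1-t,at)=(1-(2-s)t,1-st)$. Since $s\le1/2$,
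\eqref{eq:Jk} holds. We add no factor to $h$, but put each of the points $\pm x_k$ into $Z$ with
multiplicity $n=\lceil s^{-1/2}\rceil$. They contribute $2n\sqrt{1-x_k^2}\le7\sqrt{t_k}$ to
$\kappa$, so again $\kappa\le C$. For $x\in J_k$, \eqref{eq:G2} gives
\[
e^{G(x,x_k)}\ge\frac{1-x_k}{\ell_k}=\frac{5s}\gamma\ge e+\frac s\gamma,
\]
so that $nG(x,x_k)\ge\Phi$.

\smallskip
In all cases Lemma \ref{lem:move} yields (B3), with an absolute $A$, and the two pointwise bounds
in (B2). As $|\phi(\infty)|=1$, the function $|\phi(x)|$ is a product of factors
$|x-\mu|/|x-\overline\lambda|$, where $\lambda$ runs through some of the zeros of $b$. The identity
\[
\lim_{T\to\infty}\int_{-T}^T\ln\Big|\frac{x-\overline\lambda}{x-\mu}\Big|\d x
=\pi\big(\Im\lambda-|\Im\mu|\big)
\]
then shows that $\int_\R\ln(1/|\phi|)\le\pi\sum\Im\lambda\le\pi A$.
\end{proof}

\subsection{Step 3 --- A Cantor construction}

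\begin{proposition}\label{prop:cantor}
There are absolute constants $c_1\in(0,1)$ and $A_1$ with the following property. For every
$q_0\ge1$ there exist a finite Blaschke product $B$, a function $f\in\Rat(B)$ with
$f(z)=O(|z|^{-2})$, a closed set $X\supset\R\setminus(-1,1)$ and a measurable set $\Gamma$ such
that, with $\rho(x)=\dist(x,X)$,
\begin{enumerate}
\item[(P1)] $|\Gamma\cap I(x,r)|\ge2c_1\gamma r$ for all $x\in\R$ and $r\ge a\rho(x)$;
\item[(P2)] $|B|\ge e^{-A_1}$ on $D_+(x,\rho(x))$ for all $x\in\R$;
\item[(P3)] $\int_\Gamma|f|^q\le3\cdot2^{-q\Phi}$ and $\int_\R|f|^q\ge e^{-A_1q}$ for
$1\le q\le q_0$.
\end{enumerate}
\end{proposition}

Let $J,b,\phi$ be given by Lemma \ref{lem:block}. For an integer $\nu\ge2$, let $f_0$ be the
reciprocal of a polynomial with zeros in the lower half-plane such that
$|f_0(x)|^2=1/(1+(2x)^{2\nu})$ on $\R$. Let $b_0$ be the Blaschke product with the same poles.
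Choose $\nu$ and an integer $N\ge1$ so large that
\begin{equation}\label{eq:N}
\int_{|x|\ge1}|f_0|+2\Big(1-\frac1A\Big)^N\le2^{-q_0\Phi}.
\end{equation}
Then choose an integer $m\ge2$ so large that
\begin{equation}\label{eq:m}
|b(z)|\ge e^{-1/N}\quad\text{and}\quad|b_0(z)|\ge e^{-1/N}\qquad\text{for }0<\Im z\le1/m.
\end{equation}

We define closed intervals, called \emph{cells}, of generations $0,\dots,N$. Generation $0$ is
obtained by cutting $[-1,1]$ into $m$ equal parts. A cell $Q$ of generation $k<N$, with center
$c_Q$ and length $2Ar_Q$, has the \emph{gap} $O_Q=I(c_Q,r_Q)$. Cutting each of the two components
of $Q\setminus O_Q$ into $m$ equal parts, we get the cells of generation $k+1$.

Let $X_k$ be the union of the cells of generation $k$ and $L_k$ their common length, so that
$L_{k+1}\le L_k/m$. For a cell $Q$ of generation $j\le k$,
\begin{equation}\label{eq:decay}
|X_k\cap Q|=(1-1/A)^{k-j}|Q|.
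\end{equation}
For each cell $Q$ of generation less than $N$ put
\[
J_Q=c_Q+r_QJ\subset Q,\qquad b_Q(z)=b\Big(\frac{z-c_Q}{r_Q}\Big),\qquad
\phi_Q(z)=\phi\Big(\frac{z-c_Q}{r_Q}\Big).
\]
With unions and products taken over these cells, define
\[
X=\R\setminus\bigcup_QO_Q=X_N\cup\{|x|\ge1\},\qquad\Gamma=X\cup\bigcup_QJ_Q,
\]
\[
B=b_0\prod_Qb_Q,\qquad f=f_0\prod_Q\phi_Q.
\]
The gaps are the components of $\R\setminus X$. Clearly $f\in\Rat(B)$ and $f(z)=O(|z|^{-2})$.
The proposition follows from the next three claims.

\medskip
\noindent{\bf Claim 2.} {\sl Property {\rm(P1)} holds with $c_1=1/(128A)$.}

\begin{proof}[Proof of Claim 2]
By (B1) at $x=0$ we have $|J|\ge\gamma/2$. So every cell, including those of generation $N$,
satisfies $|\Gamma\cap Q|\ge\gamma|Q|/(4A)$. We first show that
\begin{equation}\label{eq:onX}
|\Gamma\cap I(x,r)|\ge\frac{\gamma r}{32A},\qquad x\in X,\ r>0.
\end{equation}
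If $|x|\ge1$ or $r\ge2$, then $|I(x,r)\setminus(-1,1)|\ge r$. If $x\in X_N$ and $r\le2L_N$, then
$|I(x,r)\cap X_N|\ge r/2$. There remains the case $x\in X_N$, $2L_N<r<2$. Let $k$ be the least
index with $2L_k<r$. The point $x$ lies in an interval $T$ tiled by cells of generation $k$:
either $k=0$ and $T=[-1,1]$, or $T$ is a component of $Q\setminus O_Q$ with $Q$ of generation
$k-1$. In the second case $|T|\ge L_{k-1}/4\ge r/8$, and $|T|\ge r/8$ in the first case too.
The cells of this tiling which meet $I(x,r/2)$ lie in $I(x,r)$, and their total length is at
least $r/8$. This proves \eqref{eq:onX}.

Now let $x\in O_Q$, and let $x'\in X$ be an endpoint of $O_Q$ nearest to $x$. If $r\ge2\rho(x)$,
then $I(x,r)\supset I(x',r/2)$, and \eqref{eq:onX} gives $|\Gamma\cap I(x,r)|\ge\gamma r/(64A)$.
If $a\rho(x)\le r<2\rho(x)$, then (B1) gives
$|J_Q\cap I(x,r)|\ge\gamma\rho(x)/2\ge\gamma r/4$.
\end{proof}

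\noindent{\bf Claim 3.} {\sl Property {\rm(P2)} holds with $A_1=\ln5+1+8\pi^2+16\pi eA$.}

\begin{proof}[Proof of Claim 3]
It suffices to bound $\ln(1/|B(z)|)$ for $z=x+iy\in D_+(c_Q,r_Q)$, where $Q$ is a cell of
generation less than $N$. By (B3), the factor $b_Q$ contributes at most $\ln5$. We have $y\le1/m$,
and $y/r_{Q'}\le1/m$ for each of the at most $N-1$ cells $Q'$ strictly containing $Q$. By
\eqref{eq:m}, these cells and $b_0$ together contribute at most $1$.

Any other cell $Q'$ is disjoint from $O_Q$. So $x\notin Q'$, and $|z-c_{Q'}|\ge Ar_{Q'}$.
By (B3), the zeros of $b_{Q'}$ are at distance at least $|z-c_{Q'}|/2$ from $z$, and their
imaginary parts add up to at most $|Q'|/2$. Hence \eqref{eq:blaschke} gives
\begin{equation}\label{eq:far}
\ln\frac1{|b_{Q'}(z)|}\le\frac{4y|Q'|}{|z-c_{Q'}|^2}\le16\pi\,\omega_z(Q'),
\end{equation}
where the second inequality holds because $|z-t|\le2|z-c_{Q'}|$ for $t\in Q'$. We sum
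\eqref{eq:far} one generation at a time.

If $L_k\ge y$, the first bound shows that generation $k$ contributes at most
\[
\frac{8y}{L_k}\sum_{n\ge0}\frac1{(n+1/2)^2}=\frac{4\pi^2y}{L_k}.
\]
Since $L_{k+1}\le L_k/2$, these generations contribute at most $8\pi^2$ in total.

Let $k_1$ be the first generation with $L_{k_1}<y$, if there is one. As $|(\ln P_z)'|\le1/y$, the
kernel $P_z$ varies by a factor at most $e$ on each cell of generation $k_1$. By \eqref{eq:decay},
\[
\omega_z(X_k)\le e(1-1/A)^{k-k_1},\qquad k\ge k_1.
\]
By the second bound in \eqref{eq:far}, the generations $k\ge k_1$ contribute at most $16\pi eA$.
\end{proof}

\noindent{\bf Claim 4.} {\sl Property {\rm(P3)} holds.}

\begin{proof}[Proof of Claim 4]
By (B2), $|f|\le|f_0|\le1$ on $\R$, and $|f|\le2^{-\Phi}$ on $\bigcup_QJ_Q\subset[-1,1]$.
By \eqref{eq:N} and \eqref{eq:decay}, $\int_X|f|^q\le2^{-q_0\Phi}$. This gives the first
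inequality. The gaps are disjoint subsets of $(-1,1)$, so $\sum_Qr_Q\le1$. By (B2),
\[
\int_{-1/2}^{1/2}\ln\frac1{|f|}\le\frac{\ln2}2+\pi A\sum_Qr_Q\le A_1.
\]
Jensen's inequality on $[-1/2,1/2]$ gives the second inequality.
\end{proof}

\subsection{Step 4 --- Conclusion}
Enumerate as $(\gamma_j,a_j,q_j,n_j)_{j\ge1}$ all quadruples in which $\gamma_j\in(0,1/2]$ and
$a_j\in[1/2,2]$ are rational and $q_j,n_j$ are positive integers. Let $B_j,f_j,\Gamma_j,\rho_j$ be
given by Proposition \ref{prop:cantor} for $\gamma_j$, $a_j$ and $q_0=q_j$. Put
$\widetilde B_j(z)=B_j(z-\xi_j)^{n_j}$. The modulus of a finite Blaschke product tends to $1$ at
infinity. We can therefore choose the real numbers $\xi_j$ one after the other, increasing so
fast that
\begin{itemize}
\item the zeros of $\widetilde B_j$ satisfy $|\lambda|>j$ and
$\sum\Im\lambda/(1+|\lambda|^2)\le2^{-j}$;
\item $|\widetilde B_i|\ge\exp(-2^{-i})$ on $D_+(\xi_j,1)$ whenever $i\ne j$.
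\end{itemize}
Let $\Theta_*$ be the Blaschke product formed with the zeros of all the $\widetilde B_j$. It is
meromorphic. Put $A_2=A_1+1$ and $A_0=3A_2$. Since $D_+(x,\rho_j(x))\subset D_+(0,1)$, (P2) gives
\begin{equation}\label{eq:Theta}
\ln\frac1{|\Theta_*|}\le n_jA_2\qquad\text{on }D_+(\xi_j+x,\rho_j(x)),\quad x\in\R.
\end{equation}

Let now $p,\eps,\gamma,a$ be as in part (b), with $\gamma_0\le c_1/4$ to be fixed below. Set
\[
\overline a=\min(a,2),\qquad
n=\Big\lfloor\frac{a\ln(1/\eps)}{A_0}\Big\rfloor\ge\frac{a\ln(1/\eps)}{2A_0}.
\]
As $\Phi$ is continuous, there is an index $j$ with
\[
n_j=n,\qquad q_j\ge np,\qquad\gamma\le c_1\gamma_j\le2\gamma,\qquad a_j\le\overline a,\qquad
\Phi_j:=\Phi(\gamma_j,a_j)\ge\tfrac12\Phi(\gamma_j,\overline a).
\]
We take $\Gamma=\xi_j+\Gamma_j$, and translate the variable so that $\xi_j=0$.

Let us check that $\Gamma$ is strongly $(\gamma,a)$-thick. By (P1), it is enough to show that
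\[
a\,d_\eps(x)\ge\overline a\rho_j(x)\qquad\text{whenever }\rho_j(x)>0.
\]
By \eqref{eq:Theta}, the function $u=\ln(1/|\Theta_*|)$ is harmonic and at most
$\frac a3\ln\frac1\eps$ on $D_+(x,\rho_j(x))$. If $a\le2$, this gives $d_\eps(x)\ge\rho_j(x)$.
If $a>2$, extend $u$ to the whole disc by odd reflection. The Schwarz lemma for harmonic functions
gives
\[
u(z)\le\frac4\pi\,\frac{|z-x|}{\rho_j(x)}\,\frac a3\ln\frac1\eps\le\ln\frac1\eps
\qquad\text{for }|z-x|<\frac{2\rho_j(x)}a,
\]
so that $d_\eps(x)\ge2\rho_j(x)/a$, as required.

By \eqref{eq:member}, $f_j^n\in K^p_{\Theta_*}$. Property (P3) with $q=np$ yields
\[
\ln C(\Theta_*,p,\Gamma)\ge np\big(\Phi_j\ln2-A_1-\ln3\big).
\]
By \eqref{eq:Philog}, we can fix the absolute constant $\gamma_0$ so small that the right-hand side
is at least $np\Phi_j/2$. The definition of $\Phi$ shows that
$\Phi(\theta\gamma,\overline a)\ge\theta^{-3/2}\Phi(\gamma,\overline a)$ for $\theta\ge1$, and that
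$a\Phi(\gamma,\overline a)\ge\Phi(\gamma,a)/2$. Hence $a\Phi_j\ge c\,\Phi(\gamma,a)$, and
\[
\ln C(\Theta_*,p,\Gamma)\ge\frac{p\ln(1/\eps)}{4A_0}\,a\Phi_j
\ge c_0\,p\ln\frac1\eps\ \Phi(\gamma,a).
\]
This proves part (b).\qed

\begin{thebibliography}{HKKO}

\bibitem[Ba]{B} A.~D. Baranov, \emph{Embeddings of model subspaces of the Hardy space:
compactness and Schatten--von Neumann ideals}, Izv. Math. \textbf{73} (2009), 1077--1100.

\bibitem[BE]{BE} P. Borwein and T. Erd\'elyi, \emph{Polynomials and Polynomial Inequalities},
Springer, 1995.

\bibitem[Dy]{Dy} K.~M. Dyakonov, \emph{Entire functions of exponential type and model subspaces
in $H^p$}, J. Math. Sci. \textbf{71} (1994), 2222--2233.

\bibitem[ES]{ES} M. Egidi and A. Seelmann, \emph{An abstract Logvinenko--Sereda type theorem for
spectral subspaces}, arXiv:2010.11901.

\bibitem[FHR]{FHR} E. Fricain, A. Hartmann and W.~T. Ross, \emph{A survey on reverse Carleson
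measures}, arXiv:1601.00226.

\bibitem[Ga]{Ga} J.~B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem[HJK]{HJK} A. Hartmann, P. Jaming and K. Kellay, \emph{Quantitative estimates of sampling
constants in model spaces}, Amer. J. Math. \textbf{142} (2020); arXiv:1707.07880.

\bibitem[HKKO]{HKKO} A. Hartmann, D. Kamissoko, S. Konat\'e and M.-A. Orsoni, \emph{Dominating
sets in Bergman spaces and sampling constants}, arXiv:2004.05031.

\bibitem[HJ]{HJ} V. Havin and B. J\"oricke, \emph{The Uncertainty Principle in Harmonic Analysis},
Springer, 1994.

\bibitem[KO]{KO} S. Konat\'e and M.-A. Orsoni, \emph{Sampling constants in generalized Fock
spaces}, arXiv:2103.11653.

\bibitem[Kov]{Ko} O. Kovrijkine, \emph{Some results related to the Logvinenko--Sereda theorem},
Proc. Amer. Math. Soc. \textbf{129} (2001), 3037--3047.

\bibitem[Vo]{V} A.~L. Volberg, \emph{Thin and thick families of rational fractions}, Lecture Notes
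in Math. \textbf{864}, Springer, 1981, 440--480.

\end{thebibliography}

\end{document}
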